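\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\widetilde{\Lambda}}
\newcommand{\Gt}{\widetilde{\tau}}
\newcommand{\Gm}{\widetilde{\mu}}
\newcommand{\RI}{\mathcal{R}_{I}}
\newcommand{\RII}{\mathcal{R}_{II}}

\begin{document}
\title{Sums of Three Fouvry-Iwaniec Primes by the Classical Circle Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Grimmelt's theorem that all large $x\equiv 3(4)$ are
sums of three primes $k^2+l^2$ with $l$ prime, and we obtain an asymptotic
formula for the number of representations. The main point is a minor arc bound
that holds with an arbitrary bounded weight on $l$. The proof needs no sieve,
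no transference principle and no numerical computation, and it does not assume
the theorem of Fouvry and Iwaniec.
\end{abstract}

\section{Introduction}
By Vinogradov's theorem of 1937, three primes suffice to represent any large
odd number. One may ask whether the summands can be taken from a prescribed
thin set. Call $p$ a \emph{Fouvry-Iwaniec prime} if it is prime and $p=k^2+l^2$
with $k\in\Z$ and $l$ prime. The infinitude of these primes was established in
\cite{foi}. They all lie in the class $1(4)$, and Grimmelt \cite{gri} proved
that this is the only obstruction to the ternary problem.

\begin{theorem}\label{Goal}
If $x\equiv 3(4)$ is large enough, then $x=p_1+p_2+p_3$ with Fouvry-Iwaniec
primes $p_1,p_2,p_3$.
\end{theorem}

Our purpose is to give a simpler proof, which also counts the solutions. Let
$\chi$ be the nonprincipal character modulo $4$ and put
\[
\lambda(p)=\log p\sum_{\substack{p=k^2+l^2\\ k\geq 1,\ l\text{ prime}}}\log l,
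\qquad
\mathfrak{c}=\prod_p\Bigl(1-\frac{\chi(p)}{(p-1)(p-\chi(p))}\Bigr)>0 .
\]

\begin{theorem}\label{Asym}
For $x\equiv 3(4)$ and any $A>0$ we have
\[
\sum_{p_1+p_2+p_3=x}\lambda(p_1)\lambda(p_2)\lambda(p_3)
=\tfrac12\mathfrak{c}^3\,\mathfrak{S}(x)\,x^2+O_A\bigl(x^2(\log x)^{-A}\bigr).
\]
The singular series $\mathfrak{S}(x)$ is defined in \eqref{sing} and satisfies
$\mathfrak{S}(x)\gg 1$.
\end{theorem}

To our knowledge \cite{gri} contains the only earlier proof of Theorem
\ref{Goal}, and the asymptotic formula is left open there. The difficulty lies
on the minor arcs. Decomposing both prime conditions into Type I and II sums
leads to a sum that is of Type II twice over. Grimmelt avoids it by a
transference principle. This requires a restriction estimate, an extension of
\cite{foi} to progressions, and a majorant that loses a factor below $3$. The
majorant is built from the linear sieve and sieve switching, and its constant
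is checked numerically.

We never decompose the condition on $l$. With an arbitrary weight $f(l)$,
Cauchy's inequality turns a Type II sum over the Gaussian integers into an
average over $n,n'$ of
\[
\sum_{m} f(\Re mn)\overline{f(\Re mn')}\,
e\bigl(\alpha(|n|^2-|n'|^2)|m|^2\bigr).
\]
Replace $m$ by $m+is\bar n+it\bar n'$ with $s,t\in\Z$. The first copy of $f$
does not depend on $s$ and the second does not depend on $t$, but the phase
contains a multiple of $st$. So we have a classical bilinear exponential sum,
and it is small on the minor arcs whatever $f$ is. In the Type I sums $f$ is
removed by Cauchy's inequality in $l$. On the major arcs a shift of the same
kind shows that weights with small Fourier transform are negligible. There we
may therefore replace the primes $l$ by a short sum of periodic functions.

Several ingredients come from earlier work. Factoring in $\Z[i]$ and using
Vaughan's identity with unbalanced parameters go back to Fouvry and Iwaniec
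\cite{foi}. Weyl differencing along short lattice vectors appears in
\cite{gri}, and our minor arc Type I argument combines it with the first step
of Linnik's dispersion method. Shifting along the kernels of linear forms is
the usual device in generalised von Neumann theorems. Green and Sawhney
\cite{gs} controlled Type I and II sums in quadratic fields by Gowers norms of
the weights on the coordinates, and then replaced these weights by a model; see
also \cite{aw,gp}. Our major arc argument follows their plan in a case where
ordinary Fourier analysis is enough, with the model of Heath-Brown \cite{hb}.
Its conclusion, Lemma \ref{major}, is not new and also follows from \cite{gri}
or \cite{lsx}. We prove it so that only classical results are assumed. The
Roth-type theorem of \cite{gri} is not treated here.

\subsection{Outline and Notation}
Throughout, $x$ is a large integer, $X=\sqrt x$ and $L=\log x$. We write
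$U\lesssim V$ if $U\ll VL^{C}$ with an \emph{absolute} exponent $C$. Implied
constants may depend on fixed parameters such as $A$ and $B$, and need not be
effective. The letters $h,m,n,z$ denote Gaussian integers, $\Re mn$ means
$\Re(mn)$, and $|n|\sim Y$ means $Y<|n|\leq 2Y$. We write $\E$ for an average
over a finite set, $\|\cdot\|$ for the distance to $\Z$, and
$I_T(\beta)=\sum_{1\leq j\leq T}e(\beta j)$.

Let $\GL$ and $\Gm$ be the von Mangoldt and M\"obius functions of $\Z[i]$. Thus
$\GL(z)=\log|\pi|^2$ if $z$ is a unit times a positive power of a Gaussian
prime $\pi$, and $\GL(z)=0$ otherwise. A \emph{weight} is a function
$f:\Z\to\mathbb{C}$ supported on $0<|l|\leq X$. For a weight $f$ we put
\[
\hat f(\theta)=\sum_l f(l)e(\theta l),\qquad
S_f(\alpha)=\sum_{|z|\leq X}\GL(z)f(\Re z)e(\alpha|z|^2).
\]
An arithmetic function is made into a weight by extending it evenly and
restricting it to $0<|l|\leq X$. Discarding the $z$ for which $|z|^2$ or
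$|\Re z|$ is a proper prime power, we find
\begin{equation}\label{Sdef}
S(\alpha):=\sum_{p\leq x}\lambda(p)e(\alpha p)
=\tfrac14S_\Lambda(\alpha)+O(x^{4/5}).
\end{equation}
The proof rests on two criteria for $S_f(\alpha)$ to be small.

\begin{prop}\label{uniform}
Let $2\leq P\leq x^{1/100}$ be an integer, $q\leq P$ and
$|\alpha-a/q|\leq P/x$. If the weight $f$ satisfies $\sum_l|f(l)|^4\leq X$ and
$\sup_\theta|\hat f(\theta)|\leq XP^{-31}$, then
$S_f(\alpha)\lesssim xP^{-1/8}$.
\end{prop}

\begin{prop}\label{minor}
Let $2\leq K\leq x^{1/50}$ be an integer. Suppose that
$|\alpha-a/q|\leq q^{-2}$ with $(a,q)=1$ and $K\leq q\leq x/K^3$. Then
$S_f(\alpha)\lesssim xK^{-1/8}$ for every weight with $|f|\leq1$.
\end{prop}

Section \ref{secpre} lists the results we quote and reduces both propositions
to Type I and II sums. In section \ref{secmaj} we prove Proposition
\ref{uniform} and evaluate $S(\alpha)$ on the major arcs. Section \ref{secmin},
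which is independent of section \ref{secmaj}, contains the proof of Proposition
\ref{minor}. The theorems follow in section \ref{secend}.

\section{Preliminary Results}\label{secpre}
\subsection{Classical Estimates}
We need two facts about primes. The first consists of the major and minor arc
estimates in the usual proof of Vinogradov's theorem
\cite[Chapters 25 and 26]{dav}.

\begin{lemma}\label{vino}
Let $B>0$ be fixed and $1\leq Q\leq L^B$. If $\|\theta-b/r\|\leq Q/X$ for a
reduced fraction $b/r$ with $r\leq Q$, then
\[
\sum_{1\leq l\leq X}\Lambda(l)e(\theta l)
=\frac{\mu(r)}{\varphi(r)}I_X(\theta-b/r)+O(X/Q).
\]
For all other $\theta$ this sum is $O(XL^4Q^{-1/2})$.
\end{lemma}

The second is the Siegel-Walfisz theorem for $\Z[i]$, a special case of
Mitsui's theorem \cite[p.~35]{mit}; see also \cite[Section 1.2]{kai}. For a
positive integer $s$ write $U_s=(\Z[i]/s\Z[i])^\times$.

\begin{lemma}\label{mitsui}
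Let $A>0$. Uniformly for $s\leq L^A$, $z_0\in U_s$ and $0\leq t\leq x$,
\[
\sum_{\substack{|z|^2\leq t\\ z\equiv z_0(s)}}\GL(z)
=\frac{4t}{|U_s|}+O_A(xL^{-A}).
\]
\end{lemma}

We also use the elementary bound (see \cite[Chapter 13]{ik})
\begin{equation}\label{minsum}
\sum_{1\leq j\leq J}\min\{H,\|\alpha j\|^{-1}\}\ll (J/q+1)(H+q\log 2q),
\end{equation}
valid if $|\alpha-a/q|\leq q^{-2}$ and $(a,q)=1$, and the fact that fixed
powers of $\tau$ have mean value $\lesssim 1$. The same is then true in discs
for the number $\Gt(z)$ of Gaussian divisors of $z\neq0$. Indeed, at most
$4\tau(j)$ Gaussian integers have norm $j$, and so
$\Gt(z)\leq4\tau(|z|^2)^2$.

\subsection{Combinatorial Decomposition}
Given a weight $f$, a real $\alpha$ and $2\leq K\leq x^{1/50}$, put
$F(z)=f(\Re z)e(\alpha|z|^2)$ and
\begin{align*}
\RI&=\sum_{0<|n|\leq K^2\sqrt X}\ \max_{0\leq R\leq X/|n|}
\Bigl|\sum_{|m|\leq R}F(mn)\Bigr|,\\
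\RII(Y)&=\sum_{|n|,|n'|\sim Y}|\mathcal{C}(n,n')|,\qquad
\mathcal{C}(n,n')=\sum_{|m|\leq X/\max\{|n|,|n'|\}}F(mn)\overline{F(mn')}.
\end{align*}

\begin{lemma}\label{decomp}
We have
\[
S_f(\alpha)\lesssim \RI+\sup_{K\leq Y\leq\sqrt X/K}\frac XY\,\RII(Y)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $M=K\sqrt X$. Vaughan's identity for the ideals of $\Z[i]$ reads
\[
\GL=\GL_{\leq M}+\Gm_{\leq K}*\log|\cdot|^2
-(\Gm_{\leq K}*\GL_{\leq M})*1+\Gm_{>K}*(\GL_{>M}*1).
\]
Here subscripts restrict the absolute value, and
$(g_1*g_2)(z)=\frac14\sum_{nm=z}g_1(n)g_2(m)$. Both functions in brackets are
at most $\log|\cdot|^2\leq L$ in size. The first three terms contribute
$O(L\RI)$ to $S_f(\alpha)$: take $R=1$ for the first, and use partial summation
for the second. In the last term $|n|>K$ and $|m|>M$, so $|n|<\sqrt X/K$. We
split $n$ into $O(L)$ ranges $|n|\sim Y$ and apply Cauchy's inequality to the
sum over $|m|\leq X/Y$.
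\end{proof}

\section{The Major Arcs}\label{secmaj}
\subsection{Weights with Small Fourier Transform}
In this subsection $P,q,\alpha,f$ are as in Proposition \ref{uniform}. In
particular $\sum|f(l)|^2\ll X$.

For $n\neq0$ let $\gamma(n)=\gcd(\Re n,\Im n)$ and
$\rho(n)=1+\gamma(n)X/|n|^2$. Sorting by the value of $\gamma(n)$ gives
$\sum_{|n|\sim Y}\gamma(n)\lesssim Y^2$ for $Y\leq X$. The solutions $m$ of
$\Re mn=l$ lie on a line and are $|n|/\gamma(n)$ apart, so
\begin{equation}\label{fibre}
\#\{|m|\leq R:\Re mn=l\}\leq 1+2R\gamma(n)/|n|.
\end{equation}
This is $O(\rho(n))$ when $R\ll X/|n|$.

\begin{lemma}\label{shift}
Let $n\neq0$, $Z=X/|n|$, $0\leq R\leq Z$, $1/Z\leq\delta\leq1$, and let
$d\in\Z$ with $|d|\leq4|n|^2$. Let $\mathcal{H}$ be a nonempty set of
$h\in q\Z[i]$ with $|h|\leq\delta Z$, each of which is a period of
$w:\Z[i]\to\mathbb{C}$. Then
\[
\sum_{|m|\leq R}f(\Re mn)w(m)e(\alpha d|m|^2)
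\ll(\rho(n)XZ)^{1/2}\Bigl(\sum_{|m|\leq2Z}|w(m)|^4\Bigr)^{1/4}
\bigl((\delta P)^{1/4}+D^{1/2}\bigr),
\]
where $D=X^{-1}\sum_l|\E_{h\in\mathcal{H}}f(l+\Re hn)|^2$.
\end{lemma}
\begin{proof}
Put $g(m)=1_{|m|\leq R}\,e(\alpha d|m|^2)$. For $h\in\mathcal{H}$ and
$|m|\leq 2Z$ the integer $d(|m+h|^2-|m|^2)$ is a multiple of $q$ of size
$O(\delta x)$. Hence $g(m+h)-g(m)\ll\delta P$, except at the $O(\delta Z^2)$
points within $\delta Z$ of the circle $|m|=R$. As $|g|\leq1$, it follows that
$\sum_m|g(m+h)-g(m)|^4\ll\delta PZ^2$. Replacing $m$ by $m+h$ and averaging
over $h$, we write the sum of the lemma as
\[
\E_h\sum_{|m|\leq 2Z}f(\Re mn+\Re hn)\,w(m)\bigl(g(m+h)-g(m)\bigr)
+\sum_{|m|\leq Z}\bigl(\E_hf(\Re mn+\Re hn)\bigr)w(m)g(m).
\]
Apply H\"older's inequality with exponents $2,4,4$ to both sums. By
\eqref{fibre} the square sums of the first factors are $O(\rho(n)X)$ and
$O(\rho(n)XD)$ respectively.
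\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
We use Lemma \ref{decomp} with $K=P^2$.

\emph{Type II.} Let $P^2\leq Y\leq\sqrt X/P^2$ and
$H=\lfloor X/(P^3Y^2)\rfloor\geq P$. For $|n|,|n'|\sim Y$ we apply Lemma
\ref{shift} with
\[
w(m)=\overline{f(\Re mn')},\quad d=|n|^2-|n'|^2,\quad
\mathcal{H}=\{iqt\bar n':1\leq t\leq H\},\quad \delta=4P^{-2}.
\]
Here $\rho(n)X\ll\gamma(n)x/Y^2$, and \eqref{fibre} bounds the sum of $|w|^4$
by $O(\gamma(n')x/Y^2)$. Therefore
\begin{equation}\label{Cmaj}
\mathcal{C}(n,n')\ll\frac{x}{Y^2}\bigl(\gamma(n)\gamma(n')\bigr)^{1/2}
\bigl(P^{-1/4}+D(v)^{1/2}\bigr),
\end{equation}
where $v=\Re(in\bar n')$ and
$D(v)=X^{-1}\sum_l|\E_{1\leq t\leq H}f(l+qtv)|^2$.

Let $\sigma(j)=\sum_lf(l+j)\overline{f(l)}$. Then $\sigma(j)\ll X$ and
$\sum_j|\sigma(j)|^2=\int_0^1|\hat f|^4\ll X^3P^{-62}$. Opening the square
gives $D(v)\leq(XH)^{-1}\sum_{|t|<H}|\sigma(qtv)|$. We separate the terms with
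$tv=0$ and apply Cauchy's inequality to the others:
\[
\sum_{|v|\leq4Y^2}D(v)
\ll1+\frac{Y^2}{H}+\frac1{XH}\sum_{1\leq j\leq4HY^2}\tau(j)|\sigma(qj)|
\lesssim\frac{Y^2}{P}+\frac{Y^2}{P^{31}}\Bigl(\frac{X}{HY^2}\Bigr)^{1/2}
\ll\frac{Y^2}{P}.
\]
For fixed $n$, each $v$ comes from $O(\gamma(n))$ values of $n'$ by
\eqref{fibre}. Thus $\sum_{n,n'}D(v)\lesssim Y^4/P$. Summing \eqref{Cmaj} with
Cauchy's inequality, we get $\RII(Y)\lesssim xY^2P^{-1/4}$.

\emph{Type I.} Let $0<|n|\leq P^4\sqrt X$ and $Z=X/|n|$. Then $X\leq P^8Z^2$,
so $\rho(n)X\ll P^8\gamma(n)Z^2$. In Lemma \ref{shift} take $w=1$, $d=|n|^2$
and $\delta=P^{-21}\geq1/Z$, and let $\mathcal{H}$ consist of all
$h\in q\Z[i]$ with $|h|\leq\delta Z$. Then $|\mathcal{H}|\gg Z^2P^{-44}$. By
Parseval's identity and \eqref{fibre},
\[
D\leq\frac{X}{P^{62}}\int_0^1\bigl|\E_{h\in\mathcal{H}}e(\theta\,\Re hn)\bigr|^2d\theta
\ll\frac{X\rho(n)}{P^{62}|\mathcal{H}|}\ll\gamma(n)P^{-10}.
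\]
The lemma now gives $\sum_{|m|\leq R}F(mn)\ll\gamma(n)Z^2/P$ for all $R\leq Z$.
Summing over $n$ dyadically yields $\RI\lesssim x/P$, and the proposition
follows.
\end{proof}

\subsection{The Main Term}
With the Ramanujan sum $c_r$, put
\[
\Lambda_Q(l)=\sum_{r\leq Q}\frac{\mu(r)}{\varphi(r)}c_r(l).
\]

\begin{lemma}\label{model}
Let $B>0$ be fixed and $1\leq Q\leq L^B$. The weight $f=\Lambda-\Lambda_Q$
satisfies $\sum_l|f(l)|^4\lesssim X$ and
$\sup_\theta|\hat f(\theta)|\lesssim XQ^{-1/2}$.
\end{lemma}
\begin{proof}
It suffices to consider $l\geq1$. For squarefree $r$ we have
$|c_r(l)|=\varphi((r,l))$. Hence
$|\Lambda_Q(l)|\leq\tau(l)\sum_{s\leq Q}1/\varphi(s)\ll\tau(l)L$, which gives
the first bound. Next,
\[
\sum_{1\leq l\leq X}\Lambda_Q(l)e(\theta l)
=\sum_{r\leq Q}\frac{\mu(r)}{\varphi(r)}\sum_{b(r)^*}I_X(\theta-b/r).
\]
The fractions $b/r$ are $Q^{-2}$ apart, so all but one nearest to $\theta$
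contribute $O(Q^4)$ in total. If that one is within $Q/X$ of $\theta$, its term
is the main term of Lemma \ref{vino}. Otherwise its term is $O(X/Q)$. In both
cases Lemma \ref{vino} gives the second bound.
\end{proof}

The residue classes available to $z$ and the associated exponential sums are
\[
V_q=\{z\in U_q:(\Re z,q)=1\},\qquad G(q,a)=\E_{z\in V_q}\,e(a|z|^2/q).
\]

\begin{lemma}\label{major}
Let $A,B>0$. For $q\leq L^B$ and $|\beta|\leq L^B/x$ we have
\[
S(a/q+\beta)=\mathfrak{c}\,G(q,a)I_x(\beta)+O_{A,B}(xL^{-A}).
\]
\end{lemma}
\begin{proof}
Let $P=\lceil L^{B'}\rceil$ with $B'$ large in terms of $A$ and $B$, and let
$Q=P^{62}$. By Lemma \ref{model}, Proposition \ref{uniform} applies to
$\Lambda-\Lambda_Q$ divided by an absolute power of $L$. So we may replace
$S_\Lambda$ by $S_{\Lambda_Q}$ in \eqref{Sdef}.

Write each squarefree $r\leq Q$ as $r_1r_2$ with $r_1\mid q$ and $(r_2,q)=1$,
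and sort $z$ into classes modulo $qr_2$. The $z$ that are not coprime to
$qr_2$ or have $\Re z=0$ are negligible. Lemma \ref{mitsui}, partial summation
and $U_{qr_2}\cong U_q\times U_{r_2}$ give
$S(a/q+\beta)=\Sigma\, I_x(\beta)+O(xL^{-A})$, where
\[
\Sigma=\sum_{r_1\mid q}\frac{\mu(r_1)}{\varphi(r_1)}
\Bigl(\E_{z\in U_q}c_{r_1}(\Re z)e(a|z|^2/q)\Bigr)
\sum_{\substack{r_2\leq Q/r_1\\(r_2,q)=1}}\frac{\mu(r_2)}{\varphi(r_2)}
\prod_{p\mid r_2}\E_{z\in U_p}c_p(\Re z).
\]
Of the $(p-1)(p-\chi(p))$ elements of $U_p$, exactly $p-1$ have real part $0$.
Hence $\E_{z\in U_p}c_p(\Re z)=\chi(p)/(p-\chi(p))$. The terms of the sum over
$r_2$ are therefore at most $\varphi(r_2)^{-2}$ in size, and completing this
sum changes $\Sigma$ by $O(q^2/Q)$. The complete sum is the part of the product
$\mathfrak{c}$ over $p\nmid q$. Since
\[
\sum_{r_1\mid q}\frac{\mu(r_1)}{\varphi(r_1)}c_{r_1}(l)
=\frac{q}{\varphi(q)}1_{(l,q)=1},
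\]
the sum over $r_1$ then equals $G(q,a)$ times
\[
\frac{q}{\varphi(q)}\frac{|V_q|}{|U_q|}
=\prod_{p\mid q}\frac{p}{p-1}\Bigl(1-\frac1{p-\chi(p)}\Bigr)
=\prod_{p\mid q}\Bigl(1-\frac{\chi(p)}{(p-1)(p-\chi(p))}\Bigr).
\]
This is the remaining part of $\mathfrak{c}$.
\end{proof}

\section{The Minor Arcs}\label{secmin}
In this section $K,q,\alpha,f$ are as in Proposition \ref{minor}. For integers
$H\geq1$ and $j$ put
\[
\kappa_H(j)=\Bigl(\frac1{H^2}\sum_{0\leq t<H}
\min\{H,\|2\alpha jt\|^{-1}\}\Bigr)^{1/2}\leq1 .
\]
Let $|a_s|,|b_t|\leq1$, let $\beta$ be real and let $\mathcal{I}\subset[1,H]$
be an interval. Cauchy's inequality in $s$ and Weyl differencing give,
respectively,
\begin{align}
\sum_{1\leq s,t\leq H}a_sb_t\,e(2\alpha jst)&\ll H^2\kappa_H(j),\label{bil}\\
\sum_{t\in\mathcal{I}}e(\alpha jt^2+\beta t)&\ll H\kappa_H(j).\label{weyl}
\end{align}
The hypothesis on $\alpha$ enters only through the following mean value.

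\begin{lemma}\label{mean}
If $H,T\geq K$ and $X/K\leq HT\leq4X$, then
$\sum_{|u|,|v|\leq T}\kappa_H(uv)^2\lesssim T^2K^{-1/2}$.
\end{lemma}
\begin{proof}
Insert the definition of $\kappa_H$. The terms with $tuv=0$ give
$O(T+T^2/H)=O(T^2/K)$. Among the others, each value $j=2t|uv|\leq J:=2HT^2$
occurs $O(\tau(j)^2)$ times. By Cauchy's inequality and \eqref{minsum} they
contribute
\[
\lesssim\frac{(HJ)^{1/2}}{H^2}
\Bigl(\sum_{1\leq j\leq J}\min\{H,\|\alpha j\|^{-1}\}\Bigr)^{1/2}
\lesssim T^2\Bigl(\frac1q+\frac1H+\frac{q}{H^2T^2}\Bigr)^{1/2}.
\]
Each term in the last bracket is at most $1/K$.
\end{proof}

\subsection{Type II Sums}
\begin{lemma}\label{typeII}
For $K\leq Y\leq\sqrt X/K$ we have $\RII(Y)\lesssim xY^2K^{-1/4}$.
\end{lemma}
\begin{proof}
Let $H=\lfloor X/(KY^2)\rfloor\geq K$. For $|n|,|n'|\sim Y$ put
\[
u=|n|^2-|n'|^2,\qquad v=\Re(\bar nn'),
\]
so that $|u|,|v|\leq T:=4Y^2$. For $1\leq s,t\leq H$ the shift
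$h=is\bar n+it\bar n'$ has $|h|\leq4X/(KY)$. Replacing $m$ by $m+h$ in the
summand of $\mathcal{C}(n,n')$, while keeping the range of $m$, therefore
changes the sum by $O(x/(KY^2))$. The new summand is
\[
f\bigl(\Re mn+t\,\Re(in\bar n')\bigr)\,
\overline{f\bigl(\Re mn'+s\,\Re(i\bar nn')\bigr)}\,
e\bigl(\alpha u|m+is\bar n+it\bar n'|^2\bigr).
\]
For fixed $m$ it has the form $a_sb_t\,e(2\alpha uv\,st)$ with
$|a_s|,|b_t|\leq1$. Averaging over $s,t$ and using \eqref{bil}, we obtain
\begin{equation}\label{Cmin}
\mathcal{C}(n,n')\ll\frac{x}{Y^2}\Bigl(\kappa_H(uv)+\frac1K\Bigr).
\end{equation}
To count the pairs $n,n'$ with given $u,v$ we use the identity
\[
(n+in')\,\overline{(n-in')}=u+2iv .
\]
The two factors determine $n$ and $n'$. So there are at most $\Gt(u+2iv)$ pairs
if $(u,v)\neq(0,0)$. If $u=v=0$, then $n=\pm in'$ and there are $O(Y^2)$ pairs.
By Cauchy's inequality and Lemma \ref{mean},
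\[
\sum_{|n|,|n'|\sim Y}\kappa_H(uv)\ll Y^2+
\Bigl(\sum_{0<|z|\leq3T}\Gt(z)^2\Bigr)^{1/2}
\Bigl(\sum_{|u|,|v|\leq T}\kappa_H(uv)^2\Bigr)^{1/2}\lesssim Y^4K^{-1/4}.
\]
Together with \eqref{Cmin} this proves the lemma.
\end{proof}

\subsection{Type I Sums and Proof of Proposition \ref{minor}}
\begin{lemma}\label{typeI}
We have $\RI\lesssim xK^{-1/8}$.
\end{lemma}
\begin{proof}
Let $n,n'$ run over the nonzero Gaussian integers of absolute value at most
$K^2\sqrt X$. Write $mn=l+ik$. For suitable $X_n\leq X$ and $|\epsilon_n|=1$,
\[
\RI=\sum_{l}f(l)e(\alpha l^2)\sum_n\epsilon_n
\sum_{\substack{k:\ n\mid l+ik\\|l+ik|\leq X_n}}e(\alpha k^2).
\]
Cauchy's inequality in $l$ gives
\begin{equation}\label{disp}
\RI^2\ll X\sum_{n,n'}|W(n,n')|,\qquad
W(n,n')=\sum_{\mathbf{y}\in\Gamma\cap\Omega}e(\alpha\Phi(\mathbf{y})).
\end{equation}
Here $\Phi(l,k,k')=k^2-k'^2$, the lattice $\Gamma\subset\Z^3$ is defined by
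$n\mid l+ik$ and $n'\mid l+ik'$, and the convex set $\Omega\subset[-X,X]^3$ is
defined by $|l+ik|\leq X_n$ and $|l+ik'|\leq X_{n'}$.

Put $T=X/K$, $\Gamma_0=\Gamma\cap[-T,T]^3$ and $\Gamma_1=\Gamma\cap[-2X,2X]^3$.
For every $\mathbf{b}\in\Gamma_0$ we have
\[
W(n,n')=\sum_{\mathbf{y}\in\Gamma_1}\frac1K
\sum_{\substack{1\leq t\leq K\\ \mathbf{y}+t\mathbf{b}\in\Omega}}
e\bigl(\alpha\Phi(\mathbf{y}+t\mathbf{b})\bigr)
\ll|\Gamma_1|\,\kappa_K(\Phi(\mathbf{b}))
\]
by \eqref{weyl}, because $t$ runs over an interval. A cube of side $T$ parallel
to the axes contains at most $|\Gamma_0|$ points of $\Gamma$, as one sees by
subtracting one of them from all. Hence $|\Gamma_1|\leq(4K)^3|\Gamma_0|$, and
averaging over $\mathbf{b}$ gives
$W(n,n')\ll K^3\sum_{\mathbf{b}\in\Gamma_0}\kappa_K(\Phi(\mathbf{b}))$. We
insert this in \eqref{disp} and sum over $n,n'$ first. If $\nu(z)$ denotes the
number of our $n$ that divide $z$, then
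\[
\RI^2\ll XK^3\sum_{|l|,|k|,|k'|\leq T}\nu(l+ik)\,\nu(l+ik')\,
\kappa_K\bigl((k-k')(k+k')\bigr).
\]
We have $\nu(0)\ll K^4X$ and $\nu(z)\leq\Gt(z)$ for $z\neq0$. The terms with
$l=k=0$ or $l=k'=0$ contribute $O(K^8X^{2+\epsilon})=O(T^3/K)$ to the last sum.
By Cauchy's inequality and Lemma \ref{mean}, used with $H=K$ and $2T$ in place
of $T$, the other terms contribute
\[
\ll\Bigl(T\sum_{0<|z|\leq2T}\Gt(z)^4\Bigr)^{1/2}
\Bigl(T\sum_{|u|,|v|\leq2T}\kappa_K(uv)^2\Bigr)^{1/2}\lesssim T^3K^{-1/4}.
\]
Thus $\RI^2\lesssim X^4K^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minor}]
Insert Lemmas \ref{typeII} and \ref{typeI} in Lemma \ref{decomp}.
\end{proof}

\section{Conclusion}\label{secend}
The singular series of our problem is
\begin{equation}\label{sing}
\mathfrak{S}(x)=\sum_{q\geq1}\mathcal{A}(q),\qquad
\mathcal{A}(q)=\sum_{a(q)^*}G(q,a)^3e(-ax/q).
\end{equation}

\begin{lemma}\label{singlem}
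Uniformly in $x\equiv3(4)$ we have $\mathcal{A}(q)\ll q^{-3/2}$ and
$\mathfrak{S}(x)\gg1$.
\end{lemma}
\begin{proof}
By the Chinese Remainder Theorem $\mathcal{A}$ is multiplicative. Let $q=p^j$
and $p\nmid a$. Multiplication by a rational integer $u$ coprime to $p$
permutes $V_q$, so $G(q,a)=G(q,au^2)$. If $p$ is odd and $j\geq2$, or if $p=2$
and $j\geq4$, then $1+tq/p$ is a square modulo $q$ for every $t$. Averaging
over $t$ modulo $p$ shows that $G(q,a)=0$ in these cases.

For $q\in\{2,4,8\}$ the set $V_q$ consists of the $l+ik$ with $l$ odd and $k$
even. For such $l,k$ the norm is $1$ modulo $4$, and is $1$ and $5$ modulo $8$
equally often. So $\mathcal{A}(2)=1$, $\mathcal{A}(4)=2$ and
$\mathcal{A}(8)=0$.

For odd $p$ and $p\nmid b$, the congruence $l^2+k^2\equiv b(p)$ has $p-\chi(p)$
solutions, and at most two of them have $l\equiv0$. Thus every nonzero $b$ is
the norm of $p+O(1)$ elements of $V_p$, and of at least one. It follows that
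$G(p,a)\ll1/p$ and $\mathcal{A}(p)\ll p^{-2}$. This gives the first claim and
\[
\mathfrak{S}(x)=4\prod_{p>2}\bigl(1+\mathcal{A}(p)\bigr).
\]
By orthogonality, $1+\mathcal{A}(p)$ is $p$ times the proportion of triples in
$V_p^3$ whose norms add up to $x$ modulo $p$. Every residue modulo $p\geq3$ is
a sum of three nonzero residues, so $1+\mathcal{A}(p)\geq p^{-5}$. Together
with $\mathcal{A}(p)\ll p^{-2}$ this proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Goal} and \ref{Asym}]
The sum in Theorem \ref{Asym} equals $\int_0^1S(\alpha)^3e(-\alpha x)d\alpha$.
Let $K=\lceil L^B\rceil$ with $B$ large in terms of $A$. Let $\mathfrak{M}$ be
the union of the disjoint arcs $\|\alpha-a/q\|\leq K^3/x$ with $q\leq K$ and
$(a,q)=1$, and let $\mathfrak{m}$ be its complement in $\mathbb{R}/\Z$.

By Dirichlet's theorem each $\alpha$ satisfies
$|\alpha-a/q|\leq K^3/(qx)\leq q^{-2}$ for a reduced fraction with
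$q\leq x/K^3$. If $\alpha\in\mathfrak{m}$, then $q>K$. So \eqref{Sdef} and
Proposition \ref{minor} with $f=\Lambda/L$ give $S(\alpha)\lesssim xK^{-1/8}$.
Since $\lambda(p)\leq L^2$ for $p\leq x$, Parseval's identity yields
\[
\int_{\mathfrak{m}}|S(\alpha)|^3d\alpha\lesssim x^2K^{-1/8},
\]
which is $O(x^2L^{-A})$ by the choice of $B$.

The measure of $\mathfrak{M}$ is $O(K^5/x)$. By Lemma \ref{major}, with $A+5B$
in place of $A$, the major arcs contribute
\[
\mathfrak{c}^3\sum_{q\leq K}\mathcal{A}(q)
\int_{|\beta|\leq K^3/x}I_x(\beta)^3e(-\beta x)\,d\beta+O(x^2L^{-A}).
\]
As $I_x(\beta)\ll\|\beta\|^{-1}$, the integral is
$\binom{x-1}{2}+O(x^2K^{-6})$. By Lemma \ref{singlem} the sum over $q$ is
$\mathfrak{S}(x)+O(K^{-1/2})$ and $\mathfrak{S}(x)\gg1$. This proves Theorem
\ref{Asym}. The weight $\lambda$ is supported on Fouvry-Iwaniec primes, so
Theorem \ref{Goal} follows.
\end{proof}

\end{document}
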